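\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}
\title[The genus of a random bipartite graph]{The Genus of a Random Bipartite Graph:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 05C10; Secondary 05C80}


\begin{abstract}
Jing and Mohar (2017) determined the asymptotic genus of the random bipartite graph $G\in\mathcal{G}_{n_1,n_2,p}$ by means of the Frankl--R\"odl theorem on hypergraph matchings. We give a short proof that uses no matching theorem. Candidate faces come from a second moment computation with permutations, and a colouring of the edges guarantees that they all fit into one embedding. The proof also shows that the phase transitions at $p=\Theta((n_1n_2)^{-\frac{i}{2i+1}})$ occur for any $n_1\geq n_2$, as long as $pn_2\to\infty$.
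\end{abstract}

\maketitle

\section{Introduction}

The {\em genus} $g(G)$ of a graph $G$ is the least number of handles that must be added to the sphere so that $G$ embeds in the resulting surface. With crosscaps in place of handles one gets the {\em non-orientable genus} $\widetilde g(G)$. Our reference for graphs on surfaces is \cite{MT}.

A {\em random bipartite graph} $G\in\mathcal{G}_{n_1,n_2,p}$ has parts $X$ and $Y$ of sizes $n_1\geq n_2$, and contains each of the $n_1n_2$ possible edges independently with probability $p$.

The study of the genus of the binomial random graph $\mathcal G_{n,p}$ began with Stahl \cite{Stahl} and with Archdeacon and Grable \cite{AG}. R\"odl and Thomas \cite{RT} proved that this genus is asymptotic to $\frac{i}{4(i+2)}pn^2$ when $n^{-\frac{i}{i+1}}\ll p\ll n^{-\frac{i-1}{i}}$. Jing and Mohar found the bipartite counterpart.

\begin{theorem}[Jing and Mohar {\cite[Theorems 1.3 and 1.4]{JM}}]\label{thm:JM}
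Let $G\in\mathcal{G}_{n_1,n_2,p}$, and suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $i\geq2$ is a fixed integer, $n_1/n_2$ is bounded, and $(n_1n_2)^{-\frac{i}{2i+1}}\ll p\ll(n_1n_2)^{-\frac{i-1}{2i-1}}$;
\item[\rm(b)] $i=1$, $n_2\gg1$ and $p\gg n_2^{-\frac23}$.
\end{itemize}
Then for every $\varepsilon>0$, asymptotically almost surely (a.a.s.)
\begin{equation}\label{eq:main}
\begin{split}
(1-\varepsilon)\frac{i}{2i+2}\,pn_1n_2&\leq g(G)\leq(1+\varepsilon)\frac{i}{2i+2}\,pn_1n_2,\\
(1-\varepsilon)\frac{i}{i+1}\,pn_1n_2&\leq \widetilde g(G)\leq(1+\varepsilon)\frac{i}{i+1}\,pn_1n_2.
\end{split}
\end{equation}
\end{theorem}

Sparser random graphs were treated later by Dowden, Kang and Krivelevich \cite{DKK} and, in the bipartite case, by Do, Erde and Kang \cite{DEK}.

The difficulty in Theorem \ref{thm:JM} is to construct an embedding in which almost all edges lie on two faces of length $2i+2$. Following \cite{RT}, the proof in \cite{JM} verifies degree and codegree conditions for a hypergraph of closed trails and applies the Frankl--R\"odl theorem \cite{FR} twice. It then counts and destroys the {\em blossoms}, which are sets of trails that close up around a vertex too early. Large $p$ and unequal parts each require a further reduction. Matchings and blossoms are also the method of \cite{JM2} for quasirandom graphs, and we know of no earlier proof of Theorem \ref{thm:JM} that avoids them.

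We prove the following statement by a direct argument, which is the same for all $i$, $p$ and $n_1/n_2$.

\begin{theorem}\label{thm:main}
Let $i\geq1$ be a fixed integer and let $G\in\mathcal{G}_{n_1,n_2,p}$, where $pn_2\gg1$ and $p\gg(n_1n_2)^{-\frac{i}{2i+1}}$. If $i\geq2$, assume also that $p\ll(n_1n_2)^{-\frac{i-1}{2i-1}}$. Then \eqref{eq:main} holds a.a.s.\ for every $\varepsilon>0$.
\end{theorem}

This contains Theorem \ref{thm:JM}. Indeed, in case (a) we have $pn_2\gg n_2(n_1n_2)^{-1/2}=\Theta(1)$, and in case (b) we have $p\gg n_2^{-2/3}\geq\max\{n_2^{-1},(n_1n_2)^{-1/3}\}$.

The proof has two ingredients. First, we colour the edges with colours $1,\dots,\ell$ and use only faces that alternate between two consecutive colours. The colours then change monotonically around each vertex, so no blossom can form. This is modelled on the regular embeddings of properly edge-coloured graphs \cite{Gag}, except that our colouring is not proper and our colours are ordered linearly. Second, we show that $m$ random arcs split {\em perfectly} into closed walks of the required length with probability $\exp(-o(m))$. Concentration of measure turns this into an almost perfect splitting with high probability. Strengthening a weak second moment bound in this way is an idea of Frieze \cite{Frieze}, who used it for independent sets. Apart from Euler's formula and the basic facts on embeddings, the only theorem we need is the bounded differences inequality.

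Jing and Mohar also settled the case of constant $n_2$. For completeness we include a brief proof, which is independent of the rest of the argument.

\begin{theorem}[Jing and Mohar {\cite[Theorem 1.5]{JM}}]\label{thm:small}
Let $n_2\geq3$ be fixed, let $n_1\to\infty$, and let $G\in\mathcal{G}_{n_1,n_2,p}$. The following hold a.a.s.
\begin{itemize}
\item[\rm(a)] If $p\gg n_1^{-1/3}$, then $2g(G)$ and $\widetilde g(G)$ are both $(1+o(1))\frac12pn_1n_2\Psi$, where $\Psi=\sum_{j=2}^{n_2-1}\frac{j-1}{j+1}\binom{n_2-1}{j}(-p)^j$.
\item[\rm(b)] If $n_1^{-1/2}\ll p\ll n_1^{-1/3}$, then $g(G)=\lceil(n_2-3)(n_2-4)/12\rceil$ and $\widetilde g(G)=\lceil(n_2-3)(n_2-4)/6\rceil$, except that $\widetilde g(G)=3$ for $n_2=7$.
\item[\rm(c)] If $p\ll n_1^{-1/2}$, then $G$ is planar.
\end{itemize}
\end{theorem}

Section 2 collects the standard tools and proves the colouring lemma. Theorem \ref{thm:main} is proved in Section 3, and Theorem \ref{thm:small} in Section 4.

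\section{Preliminaries}

We write $A\ll B$ if $A/B\to0$, and $[t]=\{1,\dots,t\}$. A {\em closed trail} is a closed walk without repeated edges, taken with a direction of traversal. Planar graphs have $\widetilde g=0$ by convention.

A {\em rotation system} $\Pi$ of $G$ assigns to each vertex $v$ a cyclic permutation $\pi_v$ of the edges at $v$. Its {\em faces} are the closed walks traced by the rule that a walk entering $v$ along $e$ leaves along $\pi_v(e)$. Let $f(\Pi)$ be the number of faces and $f_k(\Pi)$ the number of faces of length $k$. As in \cite{JM}, we call $\Pi$ an {\em $\varepsilon$-near $k$-gon embedding} if $kf_k(\Pi)\geq2(1-\varepsilon)|E(G)|$.

We use two standard consequences of Euler's formula \cite[Chapters 3 and 4]{MT}. Let $G$ have $n$ vertices and $m$ edges. A rotation system embeds each non-trivial component of $G$ in an orientable surface, with the faces described above. Summing Euler's formula over these components gives the first inequality in
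\begin{equation}\label{eq:upper}
2g(G)\leq m-f(\Pi),\qquad \widetilde g(G)\leq 2g(G)+1,
\end{equation}
and adding a crosscap gives the second. Next, if $k\geq3$ and $G$ has no cycle shorter than $k$, then
\begin{equation}\label{eq:lower}
\min\{2g(G),\widetilde g(G)\}\geq\Bigl(1-\frac2k\Bigr)m-n.
\end{equation}
This is trivial for forests. Otherwise we may assume that $G$ is connected, since joining components by bridges changes neither genus. The minimum is then attained by a 2-cell embedding. Each of its facial walks contains a cycle, so it has at most $2m/k$ faces.

The next lemma produces our embeddings. Suppose that some edges of a bipartite graph with parts $X,Y$ are coloured by integers. A closed trail has {\em type $a$} if all its steps from $Y$ to $X$ use edges of colour $a$, and all its steps from $X$ to $Y$ use edges of colour $a+1$.

\begin{lemma}\label{lem:colour}
For each $a\in[\ell-1]$, let $\mathcal C_a$ be a set of edge-disjoint closed trails of type $a$. Then the graph has a rotation system in which every member of $\mathcal C_1\cup\dots\cup\mathcal C_{\ell-1}$ is a face.
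\end{lemma}

\begin{proof}
An edge of colour $a$ can be traversed towards $X$ only by a trail of $\mathcal C_a$, and towards $Y$ only by a trail of $\mathcal C_{a-1}$. So each edge is traversed at most once in each direction.

Fix a vertex $v$, and write $e\to e'$ if one of the trails enters $v$ along $e$ and immediately leaves along $e'$. Each edge at $v$ has at most one successor and at most one predecessor in this relation. Every arrow raises the colour by one if $v\in X$, and lowers it by one if $v\in Y$. The arrows therefore form no cycle, and they partition the edges at $v$ into directed paths, possibly trivial. Concatenate these paths into a cyclic order $\pi_v$. Every trail now obeys the rule for tracing faces.
\end{proof}

Our probabilistic tool is the bounded differences inequality.

\begin{theorem}[McDiarmid \cite{McD}]\label{thm:McD}
Let $\nu$ be a function of $M$ independent random variables, and suppose that altering any one of them changes $\nu$ by at most $1$. For every $\lambda\geq0$, each of $\mathbb P(\nu\geq\mathbb E\nu+\lambda)$ and $\mathbb P(\nu\leq\mathbb E\nu-\lambda)$ is at most $\exp(-2\lambda^2/M)$.
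\end{theorem}

Finally, let $\cyc(\tau)$ be the number of cycles of a permutation $\tau\in S_t$, including fixed points. For every positive integer $s$,
\begin{equation}\label{eq:cycles}
\frac1{t!}\sum_{\tau\in S_t}s^{\cyc(\tau)}=\frac{s(s+1)\cdots(s+t-1)}{t!}=\binom{s+t-1}{t}.
\end{equation}
This classical identity follows by induction: the element $t$ either forms a new cycle or is inserted after one of the other $t-1$ elements.

\section{Genus of random bipartite graphs}

We begin with independent random arcs. Fix an integer $k\geq2$. Let $V_1,\dots,V_k$ be non-empty finite sets, not necessarily distinct, with indices read modulo $k$, and put $N_j=|V_j|$. For $j\in[k]$ and $r\in[t]$, choose an arc
\[
e_{j,r}=(u_{j,r},w_{j,r})\in V_{j-1}\times V_j
\]
uniformly at random, all $kt$ choices being independent. We call $u_{j,r}$ its {\em tail} and $w_{j,r}$ its {\em head}. A {\em ring} is a sequence $(r_1,\dots,r_k)\in[t]^k$ for which $e_{1,r_1},\dots,e_{k,r_k}$ is a closed walk, that is, $w_{j,r_j}=u_{j+1,r_{j+1}}$ for all $j$. Two rings are {\em disjoint} if they differ in every coordinate. Let $\nu\leq t$ be the largest number of pairwise disjoint rings. Throughout, $s$ is an integer such that
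\begin{equation}\label{eq:s}
\max_jN_j\leq s\qquad\text{and}\qquad N_1N_2\cdots N_k\leq s^{k-1}.
\end{equation}

\begin{lemma}\label{lem:perfect}
$\displaystyle\mathbb P(\nu=t)\geq\frac1k\binom{s+t-1}{t}^{-(k-1)}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of all $\sigma=(\sigma_1,\dots,\sigma_k)\in S_t^k$ with $\sigma_k\cdots\sigma_1=\mathrm{id}$. Call $\sigma\in\Sigma$ {\em good} if
\[
w_{j,r}=u_{j+1,\sigma_j(r)}\qquad\text{for all $j$ and $r$},
\]
and let $Z$ be the number of good $\sigma$. If $\sigma$ is good, then the sequences $(r,\sigma_1(r),\sigma_2\sigma_1(r),\dots)$ of length $k$, for $r\in[t]$, are $t$ disjoint rings. So the Cauchy--Schwarz inequality gives
\[
\mathbb P(\nu=t)\geq\mathbb P(Z>0)\geq(\mathbb EZ)^2/\,\mathbb E(Z^2).
\]

Whatever the heads are, exactly one choice of tails makes a given $\sigma$ good. Hence $\sigma$ is good with probability $q=\prod_jN_j^{-t}$, and conditionally on this event the heads are still independent and uniform. Given that $\sigma$ is good, $\sigma'\in\Sigma$ is good exactly when, for each $j$, the map $r\mapsto w_{j,r}$ is constant on the cycles of $\tau_j=\sigma_j^{-1}\sigma'_j$. This has conditional probability $q\prod_jN_j^{\cyc(\tau_j)}$. Therefore
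\begin{equation}\label{eq:ratio}
\frac{\mathbb E(Z^2)}{(\mathbb EZ)^2}=\mathbb E_{\sigma,\sigma'}\prod_{j=1}^kN_j^{\cyc(\tau_j)},
\end{equation}
where $\sigma$ and $\sigma'$ are now independent uniform elements of $\Sigma$.

Any $k-1$ coordinates of an element of $\Sigma$ can be chosen freely, and they determine the remaining one. Thus any $k-1$ of $\tau_1,\dots,\tau_k$ are independent and uniform in $S_t$. To exploit this we get rid of one factor in \eqref{eq:ratio}, as in Young's convolution inequality. Put $c_j=\cyc(\tau_j)$, and let $c_h$ be the smallest of these numbers. By \eqref{eq:s},
\[
\prod_jN_j^{c_j}=(N_1\cdots N_k)^{c_h}\prod_{j\neq h}N_j^{c_j-c_h}
\leq s^{(k-1)c_h}\prod_{j\neq h}s^{c_j-c_h}=\prod_{j\neq h}s^{c_j}.
\]
Summing over the possible values of $h$ and using \eqref{eq:cycles}, we conclude that \eqref{eq:ratio} is at most
\[
\sum_{h=1}^k\mathbb E_{\sigma,\sigma'}\prod_{j\neq h}s^{\cyc(\tau_j)}=k\binom{s+t-1}{t}^{k-1}.\qedhere
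\]
\end{proof}

\begin{lemma}\label{lem:almost}
Fix $\delta>0$ and suppose that $s\ll t$. Then for all large $t$,
\[
\mathbb P\bigl(\nu\leq(1-\delta)t\bigr)\leq\exp\Bigl(-\frac{\delta^2t}{2k}\Bigr).
\]
\end{lemma}

\begin{proof}
Since $s\ll t$, we have $\binom{s+t-1}{t}\leq\binom{s+t}{s}\leq\bigl(3(s+t)/s\bigr)^s=\exp(o(t))$. Altering one of the $kt$ arcs spoils at most one ring in a disjoint family, so it changes $\nu$ by at most $1$. By Lemma \ref{lem:perfect} and Theorem \ref{thm:McD},
\[
\exp(-o(t))\leq\mathbb P(\nu=t)\leq\exp\Bigl(-\frac{2(t-\mathbb E\nu)^2}{kt}\Bigr).
\]
Hence $\mathbb E\nu=t-o(t)$. Now apply Theorem \ref{thm:McD} to the lower tail, with $\lambda=\delta t/2$.
\end{proof}

We return to $G\in\mathcal G_{n_1,n_2,p}$ and write $\mu=pn_1n_2$. If $pn_2\gg1$, then $\mu\gg n_1+n_2$, and Chebyshev's inequality gives $|E(G)|=(1+o(1))\mu$ a.a.s.

\begin{lemma}\label{lem:embed}
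Fix $0<\varepsilon<1$ and an integer $i\geq1$. If $pn_2\gg1$ and $p\gg(n_1n_2)^{-\frac{i}{2i+1}}$, then $G\in\mathcal G_{n_1,n_2,p}$ a.a.s.\ has an $\varepsilon$-near $(2i+2)$-gon embedding.
\end{lemma}

\begin{proof}
Put $k=2i+2$ and $\delta=\varepsilon/4$. Fix an integer $\ell\geq1/\delta$ so large that
\begin{equation}\label{eq:ell}
(1-2/\ell)^k>\exp\bigl(-\delta^2/(2k)\bigr),
\end{equation}
and let
\[
t=\Bigl\lfloor\frac{2(1-\delta)\mu}{k\ell}\Bigr\rfloor,\qquad
s=\Bigl\lceil\max\bigl\{n_1,(n_1n_2)^{\frac{i+1}{2i+1}}\bigr\}\Bigr\rceil.
\]
Let $V_j=X$ for odd $j$ and $V_j=Y$ for even $j$. Then \eqref{eq:s} holds, and the two assumptions on $p$ say precisely that $s\ll t$.

A.a.s.\ $G$ has at least $k\ell t/2$ edges. Condition on this event, and choose a uniformly random sequence of $k\ell t/2$ distinct edges of $G$. The distribution of $G$ is invariant under all permutations of the $n_1n_2$ possible edges, so this is a uniformly random sequence of distinct edges of $K_{n_1,n_2}$. Cut it into $k\ell/2$ blocks of length $t$. Give colour $1$ to the first $k/2$ blocks, colour $2$ to the next $k/2$ blocks, and so on up to colour $\ell$.

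Fix $a\in[\ell-1]$. Direct the blocks of colour $a$ from $Y$ to $X$, and use them as the lists $(e_{j,1},\dots,e_{j,t})$ with $j$ odd. Direct the blocks of colour $a+1$ from $X$ to $Y$, and use them as the lists with $j$ even. Disjoint rings then give edge-disjoint closed trails in $G$ of type $a$ and length $k$.

These $kt$ arcs are distributed like the independent arcs of Lemma \ref{lem:almost}, conditioned on their underlying edges being distinct. As $kt\leq2n_1n_2/\ell$, the event we condition on has probability at least $(1-2/\ell)^{kt}$. So the probability that our arcs contain no $(1-\delta)t$ disjoint rings is at most
\[
(1-2/\ell)^{-kt}\exp\bigl(-\delta^2t/(2k)\bigr),
\]
which tends to $0$ by \eqref{eq:ell}.

Since $\ell$ is fixed, a.a.s.\ for every $a\in[\ell-1]$ there is a set $\mathcal C_a$ of at least $(1-\delta)t$ edge-disjoint closed trails of type $a$ and length $k$. Lemma \ref{lem:colour} gives a rotation system $\Pi$ for which, a.a.s.,
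\[
kf_k(\Pi)\geq k(\ell-1)(1-\delta)t\geq(2-o(1))(1-\delta)^3\mu\geq2(1-\varepsilon)|E(G)|.\qedhere
\]
\end{proof}

The main theorem now follows from Euler's formula, as it does in \cite{JM}. We repeat its statement.

\begin{mainagain}
Let $i\geq1$ be a fixed integer and let $G\in\mathcal{G}_{n_1,n_2,p}$, where $pn_2\gg1$ and $p\gg(n_1n_2)^{-\frac{i}{2i+1}}$. If $i\geq2$, assume also that $p\ll(n_1n_2)^{-\frac{i-1}{2i-1}}$. Then \eqref{eq:main} holds a.a.s.\ for every $\varepsilon>0$.
\end{mainagain}

\begin{proof}
Let $k=2i+2$, so that $1-2/k=i/(i+1)$. For every fixed $0<\eta<1$, Lemma \ref{lem:embed} and \eqref{eq:upper} show that a.a.s.
\[
\max\{2g(G),\widetilde g(G)\}\leq\Bigl(1-\frac{2(1-\eta)}{k}\Bigr)|E(G)|+1\leq\Bigl(\frac{i}{i+1}+\eta\Bigr)\mu.
\]
This gives both upper bounds.

The expected number of cycles in $G$ of length less than $k$ is at most
\[
\sum_{j=2}^i(n_1n_2)^jp^{2j}=\mu\sum_{j=2}^i(n_1n_2)^{j-1}p^{2j-1}=o(\mu).
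\]
Indeed, the sum is empty for $i=1$, and otherwise $p\ll(n_1n_2)^{-\frac{j-1}{2j-1}}$ for all $2\leq j\leq i$. Delete one edge from each such cycle. By Markov's inequality, a.a.s.\ $(1-o(1))\mu$ edges remain. Applying \eqref{eq:lower} to the remaining subgraph, which has $n_1+n_2=o(\mu)$ vertices, we get a.a.s.
\[
\min\{2g(G),\widetilde g(G)\}\geq\Bigl(\frac{i}{i+1}-o(1)\Bigr)\mu.\qedhere
\]
\end{proof}

\section{Random bipartite graphs with a small part}

In this section $n_2$ is fixed, and implied constants may depend on it. As in \cite{JM}, we group the vertices of $X$ by their neighbourhoods and quote two classical results. The first is $g(K_{a,b})=\lceil(a-2)(b-2)/4\rceil$ for $a,b\geq2$ \cite{Ringel}. The second is the Map Colour Theorem \cite{MCT}, which says that $g(K_{n_2})$ and $\widetilde g(K_{n_2})$ have the values listed in Theorem \ref{thm:small}(b). Our only change is to apply the grouping to an arbitrary graph.

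\begin{lemma}\label{lem:small}
Let $G$ be any bipartite graph with parts $X$ and $Y$, where $|Y|=n_2$, and let $D=\sum_{x\in X}\max\{\deg(x)-2,0\}$. Then $2g(G)$ and $\widetilde g(G)$ are both $D/2+O(1)$.
\end{lemma}

\begin{proof}
Delete the vertices of $X$ of degree at most $2$ and apply \eqref{eq:lower} with $k=4$. This gives the lower bound $D/2-n_2$.

If $a$ vertices of $X$ have the same neighbourhood of size $b$, their edges form a copy of $K_{a,b}$, of genus at most $a\max\{b-2,0\}/4+1$. There are at most $2^{n_2}$ neighbourhoods, so the disjoint union of these graphs has genus at most $D/4+2^{n_2}$. Up to isolated vertices, $G$ is recovered from this union by at most $n_22^{n_2}$ identifications of two vertices, each of which costs at most one handle. Thus $g(G)\leq D/4+O(1)$, and $\widetilde g(G)\leq D/2+O(1)$ by \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
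(a) For every integer $d\geq0$, the binomial theorem gives
\[
\max\{d-2,0\}=\sum_{j\geq2}(-1)^j(j-1)\binom{d}{j+1}.
\]
Since $\mathbb E\binom{\deg(x)}{j+1}=\frac{pn_2}{j+1}\binom{n_2-1}{j}p^j$ for $x\in X$, we obtain $\mathbb ED=pn_1n_2\Psi$. Also $\mathbb ED\geq n_1p^3\gg1$. As $D$ is a sum of independent variables with values in $[0,n_2]$, its variance is at most $n_2\mathbb ED$. Hence $D=(1+o(1))\mathbb ED$ a.a.s., and Lemma \ref{lem:small} applies.

(b) The expected number of vertices in $X$ of degree at least $3$ is $O(n_1p^3)=o(1)$. Two given vertices of $Y$ have no common neighbour with probability $(1-p^2)^{n_1}=o(1)$. So a.a.s.\ $G$ arises from $K_{n_2}$ by replacing each edge with one or more paths of length $2$ and adding vertices of degree at most $1$. These operations change neither genus.

(c) The expected number of vertices in $X$ of degree at least $2$ is $O(n_1p^2)=o(1)$, so $G$ is a.a.s.\ a forest.
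\end{proof}

\end{document}
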